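\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\hd}{\dim_{\mathrm H}}

\begin{document}
\title[Fast Lyapunov spectra: a short proof]{A short proof of the fast Lyapunov
spectrum formulas for Markov-R\'enyi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Moreira, Wang and Zhang computed the fast Lyapunov spectrum of a
Markov-R\'enyi map, and its upper and lower variants, for every superlinear
scaling function. We give a short, self-contained proof of both of their main
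theorems. All the formulas come from one inequality,
$S_{n+1}\le cS_n+O(n)$, where $S_n$ is the logarithm of the product of the first
$n$ digits. Where it fails, a single covering bounds the dimension from above.
Where it holds, an explicit H\"older map onto an interval gives the matching
bound from below. The lower spectrum follows from the construction for the upper
one by a reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
The Lyapunov exponent of an interval map $T$ at a point $x$ is the limit
$\lambda(x)$ of $\frac1n\log|(T^n)'(x)|$, and the Lyapunov spectrum records the
Hausdorff dimension of its level sets. Weiss \cite{Wei} described this spectrum
for conformal expanding maps. For the Gauss map it was studied by Pollicott and
Weiss \cite{PW} and by Fan, Liao, Wang and Wu \cite{FLWW09}, and Iommi
\cite{Iommi} treated maps having both infinitely many branches and a parabolic
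fixed point.

With infinitely many branches, $\lambda(x)$ can be infinite. Such points are
classified by dividing $\log|(T^n)'(x)|$ by a function $\psi(n)$ that grows faster
than $n$. For the Gauss map, the resulting fast spectrum was found by Fan, Liao,
Wang and Wu \cite{FLWW09,FLWW13}. Liao and Rams \cite{LR} obtained its upper and
lower variants under a growth restriction on $\psi$, which Fang, Shang and Wu
\cite{FSW} removed. Fang, Moreira, Wang and Zhang \cite{FMWZ} then extended all
three formulas to Markov-R\'enyi maps. The purpose of this note is to give a
simpler proof of their results.

\subsection{Markov-R\'enyi maps}
We work with the class of maps defined in \cite{FMWZ}.

\begin{definition}\label{def:MR}
Let $I_1,I_2,\dots$ be pairwise disjoint open intervals in $[0,1]$. A map
$T:\bigcup_k\overline{I}_k\to[0,1]$ is a \emph{Markov-R\'enyi map} if there are
constants $\gamma>1$ and $C>1$ such that, for all $k\in\N=\{1,2,\dots\}$:
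\begin{enumerate}
\item $I_k$ and $I_{k+1}$ have exactly one endpoint in common;
\item on $I_k$, the map $T$ agrees with a $C^1$ diffeomorphism $T_k$ defined near
$\overline I_k$;
\item $T$ has a fixed point $p$ with $|T'(p)|\ge1$, and some iterate satisfies
$|(T^m)'|>1$ away from $p$;
\item $T(I_k)$ is dense in $[0,1]$;
\item $C^{-1}k^\gamma\le|T_k'|\le Ck^\gamma$ on $\overline I_k$.
\end{enumerate}
Its \emph{repeller} $\Lambda$ is the set of $x$ with $T^n(x)\in\bigcup_kI_k$ for all
$n\ge0$.
\end{definition}

The Gauss map $1/x \bmod 1$ and the R\'enyi map $1/(1-x)\bmod1$ are examples with
$\gamma=2$. No distortion condition is assumed, and we never use Hypothesis (3).

\begin{remark}\label{rem:full}
In \cite[Section 2.1]{FMWZ}, all but countably many points of
$\bigcup_k\overline I_k$ are taken to have an infinite coding. This amounts to the
condition $\sum_k|I_k|=1$, under which $[0,1]\setminus\Lambda$ is countable. We
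adopt the same convention, but use it only in part (i) of the two theorems below.
There it is necessary: for affine branches with $|I_k|=1/(2k(k+1))$, the set
$\Lambda$ itself is Lebesgue null.
\end{remark}

\subsection{Statement of main results}
Fix a Markov-R\'enyi map $T$ and a function $\psi:\N\to\mathbb R_{>0}$ with
$\psi(n)/n\to\infty$. For $x\in\Lambda$, put
\[
\overline\lambda_\psi(x)\coloneqq\limsup_{n\to\infty}\frac{\log|(T^n)'(x)|}{\psi(n)},
\qquad
\underline\lambda_\psi(x)\coloneqq\liminf_{n\to\infty}\frac{\log|(T^n)'(x)|}{\psi(n)}.
\]
For $0\le\alpha\le\infty$, let $\overline J_\psi(\alpha)$ and
$\underline J_\psi(\alpha)$ be the subsets of $\Lambda$ on which
$\overline\lambda_\psi=\alpha$ and $\underline\lambda_\psi=\alpha$ respectively, and
let $J_\psi(\alpha)$ be their intersection. The dimensions of these sets are
expressed through the function
\[
D(c)\coloneqq\frac1{(\gamma-1)c+1}\quad(0<c<\infty),\qquad D(\infty)\coloneqq0,
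\]
and the three growth rates
\[
b_\psi\coloneqq\liminf_{n\to\infty}\psi(n)^{1/n},\qquad
B_\psi\coloneqq\limsup_{n\to\infty}\psi(n)^{1/n},\qquad
\beta_\psi\coloneqq\limsup_{n\to\infty}\frac{\psi(n+1)}{\psi(n)},
\]
which satisfy $1\le b_\psi\le B_\psi\le\beta_\psi\le\infty$. Two positive functions
on $\N$ are \emph{equivalent} if their ratio tends to $1$.

\begin{mainthm}[The fast Lyapunov spectrum, \cite{FMWZ}]\label{thm:A}
The following hold.
\begin{itemize}
\item[(i)] $J_\psi(0)$ has Lebesgue measure $\sum_k|I_k|$, and hence Hausdorff
dimension $1$.
\item[(ii)] Let $0<\alpha<\infty$. Then $J_\psi(\alpha)\neq\emptyset$ exactly when
$\psi$ is equivalent to an increasing function, and then
$\hd J_\psi(\alpha)=D(\beta_\psi)$.
\item[(iii)] $\hd J_\psi(\infty)=D(B_\psi)$.
\end{itemize}
\end{mainthm}

In (ii), ``increasing'' may be read in the weak or in the strict sense.

\begin{mainthm}[The upper and lower fast Lyapunov spectra, \cite{FMWZ}]\label{thm:B}
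The following hold.
\begin{itemize}
\item[(i)] $\overline J_\psi(0)$ and $\underline J_\psi(0)$ have Lebesgue measure
$\sum_k|I_k|$, and hence Hausdorff dimension $1$.
\item[(ii)] If $0<\alpha\le\infty$, then $\hd\overline J_\psi(\alpha)=D(b_\psi)$ and
$\hd\underline J_\psi(\alpha)=D(B_\psi)$.
\end{itemize}
\end{mainthm}

The proof in \cite{FMWZ} uses four coverings, a counting argument for part (i), a
combinatorial lemma in the manner of {\L}uczak \cite{Luc}, a dimension formula for
Cantor sets with gaps, and two separate constructions of auxiliary sequences, one
of them quoted from \cite{FSW}. We simplify it in three ways.
\begin{itemize}
\item[(a)] We organize the proof around the inequality $S_{n+1}\le cS_n+O(n)$.
Because it allows a linear error and any $c>0$, one covering gives every upper
bound, and part (i) as well. No theorem of {\L}uczak type is needed, and the cases
where a growth rate equals $1$ require no separate treatment.
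\item[(b)] Every lower bound comes from one H\"older map onto $[0,1)$, checked by
comparing two points. No measure is constructed, and the prescribed growth of the
digit products need not be superlinear.
\item[(c)] The reflection $g(n)\mapsto c^n/g(n)$ turns the auxiliary sequence for
the upper spectrum into the one for the lower spectrum, so only one is built.
\end{itemize}

Several ingredients come from earlier work. The estimates \eqref{eq:branch} and
\eqref{eq:digits} are standard and appear in \cite[Section 2]{FMWZ}. Covering the
points with a large next digit and summing with the zeta function is the method of
\cite[Section 3]{FLWW13}, also used in \cite{FMWZ}; it parallels the easy half of
the Jarn\'ik--Besicovitch theorem. Shang and Fang \cite{SF} have given a short proof
of the upper bound in {\L}uczak's theorem. We know that note only from its abstract,
and claim no novelty for this consequence of Proposition \ref{prop:upper}. Confining
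the $n$th digit to a window of bounded ratio follows \cite[Lemma 3.2]{FLWW09}, and
our H\"older map is a variant of the classical Cantor function. The recursion in
Lemma \ref{lem:minorant} is due to Liao and Rams \cite[Section 3.1]{LR}. We prove
all that we use, apart from two textbook facts recalled in Subsection
\ref{sub:growth}.

Section \ref{sec:codings} contains the two dimension estimates. Theorem \ref{thm:A}
is deduced from them in Section \ref{sec:A}, and Theorem \ref{thm:B} in Section
\ref{sec:B}.

\section{Symbolic codings and their growth}\label{sec:codings}

\subsection{Codings and cylinder sets}
The \emph{digits} $a_n(x)$ of $x\in\Lambda$ are defined by
$T^{n-1}(x)\in I_{a_n(x)}$, and we write
\[
S_n(x)\coloneqq\log a_1(x)+\dots+\log a_n(x).
\]
By Hypotheses (2) and (4), $T_k$ maps $\overline I_k$ diffeomorphically onto
$[0,1]$; let $\varphi_k$ be its inverse. For a word $w=(w_1,\dots,w_n)\in\N^n$, put
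\[
\varphi_w\coloneqq\varphi_{w_1}\circ\dots\circ\varphi_{w_n},\qquad
\Pi(w)\coloneqq w_1\cdots w_n,\qquad I(w)\coloneqq\varphi_w\big((0,1)\big).
\]
For the empty word, $\varphi_w$ is the identity. The \emph{cylinder} $I(w)$ is the
open interval of those $x$ with $T^{i-1}(x)\in I_{w_i}$ for $1\le i\le n$. The chain
rule and Hypothesis (5) give
\begin{gather}
C^{-n}\Pi(w)^{-\gamma}\le|\varphi_w'|\le C^n\Pi(w)^{-\gamma}\quad\text{on }[0,1],
\label{eq:branch}\\
\log|(T^n)'(x)|=\gamma S_n(x)+O(n)\quad\text{for }x\in\Lambda.\label{eq:digits}
\end{gather}

For $k\ge2$, the intervals $I_{k-1}$ and $I_{k+1}$ are disjoint and both abut $I_k$,
so they lie on opposite sides of it. Thus $\overline I_k\subset(0,1)$ for $k\ge2$,
and $I_1,I_2,\dots$ are laid end to end in one direction, converging to a point
$z\in[0,1]$. Since $\varphi_w$ is monotone, the cylinders $I(wk)=\varphi_w(I_k)$,
$k\in\N$, are also arranged monotonically.

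\begin{lemma}\label{lem:coding}
Let $C_1\coloneqq C\gamma/(\gamma-1)$.
\begin{itemize}
\item[(a)] If $w$ consists of the first $n$ digits of $x\in\Lambda$, then
\[
|x-\varphi_w(z)|\le C_1C^n\exp\big(-S_n(x)-(\gamma-1)S_{n+1}(x)\big).
\]
\item[(b)] Every sequence of integers $\ge2$ is the digit sequence of some point of
$\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k=a_{n+1}(x)$. Since $T^n(x)\in I_k$,
\[
|T^n(x)-z|\le\sum_{i\ge k}|I_i|\le C\sum_{i\ge k}i^{-\gamma}\le C_1k^{1-\gamma}.
\]
Apply $\varphi_w$, and use \eqref{eq:branch} with $\Pi(w)=e^{S_n(x)}$ and
$k=e^{S_{n+1}(x)-S_n(x)}$.

(b) For $k\ge2$, the closure of $I(wk)$ is $\varphi_w(\overline I_k)\subset I(w)$. By
compactness, the cylinders of the initial words of the sequence have a common point.
\end{proof}

\subsection{The growth of codings}\label{sub:growth}
We use two elementary facts about sets $F\subset\mathbb R$; see
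\cite[Chapter 2]{Fal}.
\begin{itemize}
\item[(H1)] If each point of $F$ lies in infinitely many of the intervals
$U_1,U_2,\dots$, and $\sum_i|U_i|^s<\infty$ for some $s>0$, then $\hd F\le s$.
\item[(H2)] If $f:F\to\mathbb R$ is H\"older continuous with exponent $s>0$, then
$\hd F\ge s\,\hd f(F)$.
\end{itemize}

\begin{definition}
Let $0<c<\infty$. A function $g:\N\to\mathbb R_{\ge0}$ is \emph{$c$-tame} if there
is $H\ge0$ such that
\[
g(n+1)\le c\,g(n)+Hn\qquad\text{for all }n\in\N.
\]
A point $x\in\Lambda$ is \emph{$c$-tame} if $n\mapsto S_n(x)$ is.
\end{definition}

\begin{proposition}\label{prop:upper}
For every $c>0$, the points of $\Lambda$ that are not $c$-tame form a set of
Hausdorff dimension at most $D(c)$.
\end{proposition}

\begin{proof}
Fix $s>D(c)$, so that $Z\coloneqq\sum_{k\ge1}k^{-s/D(c)}$ is finite. Take $K$ so large
that $q\coloneqq Ce^{-(\gamma-1)K}$ satisfies $q^sZ<1$. For $n\ge1$ and $w\in\N^n$, let
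$U_w$ be the closed interval with centre $\varphi_w(z)$ and radius
$C_1q^n\Pi(w)^{-1/D(c)}$. Then
\[
\sum_{n\ge1}\sum_{w\in\N^n}|U_w|^s=(2C_1)^s\sum_{n\ge1}(q^sZ)^n<\infty.
\]
If $x$ is not $c$-tame, then $S_{n+1}(x)\ge cS_n(x)+Kn$ for infinitely many $n$. For
each such $n$, Lemma \ref{lem:coding}(a) gives $x\in U_w$, where $w$ consists of the
first $n$ digits of $x$. Now apply (H1) and let $s\downarrow D(c)$.
\end{proof}

\begin{proposition}\label{prop:lower}
For a non-decreasing $g:\N\to\mathbb R_{>0}$, the set
\[
E(g)\coloneqq\{x\in\Lambda:S_n(x)=g(n)+O(n)\}
\]
is nonempty. If $g$ is $c$-tame for some $c>1$, then $\hd E(g)\ge D(c)$.
\end{proposition}

\begin{proof}
Let $K\ge1$ be a constant, to be chosen below. With $g(0)\coloneqq0$ and
$M_0\coloneqq1$, put
\[
m_n\coloneqq\big\lceil e^{g(n)-g(n-1)+K}\big\rceil\ge3,\qquad
M_n\coloneqq m_1\cdots m_n.
\]
Since $y\le\lceil y\rceil\le ey$ for $y\ge1$, we have
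\begin{equation}\label{eq:M}
g(n)+Kn\le\log M_n\le g(n)+(K+1)n.
\end{equation}
For each $t\in[0,1)$, fix an expansion $t=\sum_{n\ge1}d_n(t)/M_n$ with integers
$0\le d_n(t)<m_n$. By Lemma \ref{lem:coding}(b), we can choose $x_t\in\Lambda$ with
digits
\[
a_n(x_t)=2\big(m_n+d_n(t)\big).
\]
These lie between $m_n$ and $4m_n$, so $x_t\in E(g)$ by \eqref{eq:M}. In particular,
$E(g)\ne\emptyset$.

Now suppose that $g$ is $c$-tame with constant $H$, where $c>1$. Let $t\ne t'$, let
$n$ be the first index with $d_n(t)\ne d_n(t')$, and put
$j\coloneqq|d_n(t)-d_n(t')|$. Both tails $\sum_{i>n}d_i/M_i$ lie in $[0,1/M_n]$, so
\[
|t-t'|\le (j+1)/M_n\le 2j/M_n.
\]
The points $x_t$ and $x_{t'}$ have the same first $n-1$ digits, forming a word $w$,
and their $n$th digits differ by $2j$. Hence they are separated by the $2j-1\ge j$
cylinders $I(wk)$ with $k$ strictly between these two digits. For such $k$ we have
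$\Pi(wk)\le4^nM_n$, so \eqref{eq:branch} yields
\[
|x_t-x_{t'}|\ge jA^{-n}M_n^{-\gamma},\qquad A\coloneqq4^\gamma C.
\]
Put $\sigma\coloneqq1/D(c)=1+(\gamma-1)c$. As $j\le m_n=M_n/M_{n-1}$, the last two
estimates give
\begin{equation}\label{eq:holder}
\frac{|t-t'|^\sigma}{|x_t-x_{t'}|}
\le2^\sigma A^nj^{\sigma-1}M_n^{\gamma-\sigma}
\le2^\sigma A^n\Big(\frac{M_n}{M_{n-1}^{\,c}}\Big)^{\gamma-1}.
\end{equation}
By \eqref{eq:M} and tameness, for $n\ge2$,
\[
\log M_n-c\log M_{n-1}\le cK-\big((c-1)K-H-1\big)n.
\]
Choose $K$ so that $(\gamma-1)\big((c-1)K-H-1\big)\ge\log A$. Then the right side of
\eqref{eq:holder} is bounded independently of $n$. Thus $x_t\mapsto t$ maps a subset
of $E(g)$ onto $[0,1)$ and is H\"older continuous with exponent $D(c)$. The bound
follows from (H2).
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

By \eqref{eq:digits} and $\psi(n)/n\to\infty$, the numbers
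$\overline\lambda_\psi(x)$ and $\underline\lambda_\psi(x)$ are the upper and lower
limits of $\gamma S_n(x)/\psi(n)$. In particular, both are non-negative, and
\begin{equation}\label{eq:transfer}
\overline\lambda_\psi=\limsup_{n\to\infty}\frac{\gamma g(n)}{\psi(n)}
\quad\text{and}\quad
\underline\lambda_\psi=\liminf_{n\to\infty}\frac{\gamma g(n)}{\psi(n)}
\qquad\text{on }E(g).
\end{equation}
The next lemma contains all the upper bounds in both theorems.

\begin{lemma}\label{lem:upper}
We have:
\begin{itemize}
\item[(a)] $\hd\{x\in\Lambda:\overline\lambda_\psi(x)>0\}\le D(b_\psi)$;
\item[(b)] $\hd\{x\in\Lambda:\underline\lambda_\psi(x)>0\}\le D(B_\psi)$;
\item[(c)] $\hd J_\psi(\alpha)\le D(\beta_\psi)$ for $0<\alpha<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ denote $b_\psi$, $B_\psi$ or $\beta_\psi$ respectively. It suffices to show
that if a point $x$ of the given set is $c$-tame, then $c\ge\theta$. Indeed,
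Proposition \ref{prop:upper} then applies for every $0<c<\theta$, and we let
$c\uparrow\theta$. So write $S_n=S_n(x)$ and assume that $S_{n+1}\le cS_n+Hn$ for all $n$.

In cases (a) and (b), there is $\delta>0$ such that $S_n\ge\delta\psi(n)$ for
infinitely many $n$ and for all large $n$ respectively. Since
$(1-c)S_n\le S_{n+1}-cS_n\le Hn$ and $\psi(n)/n\to\infty$, we must have $c\ge1$. Then
$S_{n+1}/c^{n+1}\le S_n/c^n+Hn$, so $S_n=O(n^2c^n)$. Taking $n$th roots in
$\delta\psi(n)\le S_n$ gives $b_\psi\le c$ in case (a), and $B_\psi\le c$ in case (b).

In case (c), $\gamma S_n/\psi(n)\to\alpha$. Hence $n/S_n\to0$ and
$\beta_\psi=\limsup_n S_{n+1}/S_n\le c$.
\end{proof}

Since $D(\infty)=0$, a lower bound is needed only when the relevant growth rate is
finite. We assume this whenever we choose $c$ larger than that rate; such a $c$
exceeds $1$. Note also that multiplying a function by a positive constant preserves
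both monotonicity and $c$-tameness.

\subsection{Case $\alpha=0$}
By Lemma \ref{lem:upper}(a), the set $\Lambda\setminus J_\psi(0)$ has dimension at most
$D(b_\psi)\le1/\gamma<1$, so it is Lebesgue null. Thus $J_\psi(0)$ has the same measure
as $\Lambda$, which is $\sum_k|I_k|=1$ by Remark \ref{rem:full}.

\subsection{Case $0<\alpha<\infty$}
If $x\in J_\psi(\alpha)$, then $\psi$ is equivalent to the strictly increasing
function $(\gamma S_n(x)+n)/\alpha$. Conversely, let $\psi$ be equivalent to a
non-decreasing function $g$. By \eqref{eq:transfer}, $J_\psi(\alpha)$ contains the
nonempty set $E(\alpha g/\gamma)$. If $c>\beta_\psi$, then $g(n+1)\le cg(n)$ for all
large $n$, so $g$ is $c$-tame, and Proposition \ref{prop:lower} gives
$\hd J_\psi(\alpha)\ge D(c)$. Let $c\downarrow\beta_\psi$. The reverse inequality is
Lemma \ref{lem:upper}(c).

\subsection{Case $\alpha=\infty$}
Let $c>B_\psi$. The function $g(n)=c^n$ is increasing and $c$-tame, and
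$g(n)/\psi(n)\to\infty$. So $E(g)\subset J_\psi(\infty)$, and Proposition
\ref{prop:lower} gives $\hd J_\psi(\infty)\ge D(c)$. Let $c\downarrow B_\psi$. The
reverse inequality follows from Lemma \ref{lem:upper}(b). This proves Theorem
\ref{thm:A}.\qed

\begin{remark}
The formula $\hd\{x\in\Lambda:\lambda(x)=\infty\}=1/\gamma$, also proved in
\cite{FMWZ}, follows in the same way. This set contains no $c$-tame point when $c<1$,
and it contains $E(n\mapsto c^n)$ when $c>1$. Let $c\to1$ in Propositions
\ref{prop:upper} and \ref{prop:lower}.
\end{remark}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Part (i) follows from Theorem \ref{thm:A}(i), because
$J_\psi(0)=\overline J_\psi(0)\subset\underline J_\psi(0)\subset\Lambda$. The upper
bounds in part (ii) follow from Lemma \ref{lem:upper}(a) and (b). Both lower bounds
rest on the following construction from \cite{LR}.

\begin{lemma}\label{lem:minorant}
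Let $c>1$, and let $f:\N\to\mathbb R_{>0}$ satisfy $f(n)\to\infty$ and
$\liminf_n f(n)/c^n=0$. Then there is $g:\N\to\mathbb R_{>0}$ such that
\[
g(n)\le g(n+1)\le c\,g(n)\quad\text{and}\quad g(n)\le f(n)\qquad\text{for all }n,
\]
and $g(n)=f(n)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Put $f_*(n)\coloneqq\min_{k\ge n}f(k)$, and define
\[
g(1)\coloneqq f_*(1),\qquad g(n+1)\coloneqq\min\{c\,g(n),\,f_*(n+1)\}.
\]
The stated inequalities hold because $g\le f_*\le f$ and $f_*$ is non-decreasing. If
$g(n)<f_*(n)$ for all large $n$, then $g(n)/c^n$ is eventually a positive constant,
contrary to $\liminf_nf(n)/c^n=0$. So $g(n)=f_*(n)$ for infinitely many $n$. For each
of them, pick $k\ge n$ with $f(k)=f_*(n)$. Then $f(k)=g(n)\le g(k)\le f(k)$, that is,
$g(k)=f(k)$.
\end{proof}

\subsection{Hausdorff dimension of $\overline J_\psi(\alpha)$}
Let $c>b_\psi$, so that $\liminf_n\psi(n)/c^n=0$. Lemma \ref{lem:minorant} with
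$f=\psi$ gives a non-decreasing $c$-tame $g$ with $\limsup_ng(n)/\psi(n)=1$. By
\eqref{eq:transfer},
\[
E(\alpha g/\gamma)\subset\overline J_\psi(\alpha)\quad(0<\alpha<\infty),\qquad
E(n\mapsto c^n)\subset\overline J_\psi(\infty).
\]
Proposition \ref{prop:lower} gives $\hd\overline J_\psi(\alpha)\ge D(c)$ for all
$0<\alpha\le\infty$. Let $c\downarrow b_\psi$.

\subsection{Hausdorff dimension of $\underline J_\psi(\alpha)$}
Since $\underline J_\psi(\infty)=J_\psi(\infty)$, the case $\alpha=\infty$ is Theorem
\ref{thm:A}(iii). Let $0<\alpha<\infty$ and $c>B_\psi$. The function
$f(n)\coloneqq c^n/\psi(n)$ tends to infinity, while $f(n)/c^n=1/\psi(n)\to0$. Take $g$
from Lemma \ref{lem:minorant} for this $f$, and reflect it:
\[
h(n)\coloneqq\frac{c^n}{g(n)}.
\]
Then $h(n+1)/h(n)=c\,g(n)/g(n+1)\in[1,c]$, so $h$ is non-decreasing and $c$-tame.
Moreover $h(n)/\psi(n)=f(n)/g(n)$ has lower limit $1$. Therefore
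$E(\alpha h/\gamma)\subset\underline J_\psi(\alpha)$ by \eqref{eq:transfer}, and
Proposition \ref{prop:lower} gives $\hd\underline J_\psi(\alpha)\ge D(c)$. Letting
$c\downarrow B_\psi$ proves Theorem \ref{thm:B}.\qed

\end{document}
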